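\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem*{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\def\R{{\mathbb R}}

\begin{document}

\title{Drift of vorticity along a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonnegative vorticity in a half-plane is studied through the centers of
vorticity of its parts. Under the Euler flow, every part of circulation
$s$ is shown to have its center at least
$\frac23\sqrt{2st}-100(It)^{1/3}$ ahead of the initial rear of the
support, $I$ being the impulse. The known bound $(t\log t)^{1/2}$ on
backward motion is thereby lowered to $t^{1/3}$, and the vorticity is
found to leave every bounded region. The constant $\frac23\sqrt2$ and
the exponent $\frac13$ are proved optimal among flows of finite impulse.
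The inequality also holds for axisymmetric flows, with exponent $\frac14$.
\end{abstract}

\maketitle

\section{Introduction}

A vortex beside a straight wall is towed along by its mirror image.
When several vortices of one sign travel together they leapfrog
\cite{Love}, and the upper ones may be thrown backward by the lower
ones. This suggests the following problem. Let a nonnegative vorticity
evolve by the Euler equation in the half-plane $y>0$, starting from the
region $x\geqslant x_0$. How far behind $x_0$ can it fall, and how much
of it can stay near $x_0$? The same questions arise for coaxial vortex
rings, with the axis in place of the wall.

The confinement of one-signed vorticity has been studied since
\cite{Marchioro}. On the plane a compact support grows at most like
$(t\log t)^{1/4}$ \cite{ISG}, a bound refined in \cite{CFW}; for a
cylinder see \cite{CD}, \cite{BC}. In the half-plane three estimates
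are classical (they are surveyed in \cite{Survey}). The center of
vorticity advances at a speed bounded from below \cite{ISG}. The height
of the support is $O((t\log t)^{1/3})$ \cite{Iftimie}. And the rear of
the support retreats by at most $O((t\log t)^{1/2})$, a theorem of
Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILL} which to our
knowledge has not been improved. None of these prevents a fixed
fraction of the vorticity from staying at the start for ever while the
rest carries the center away. Indeed the diameter can grow linearly
\cite{CS}, and the scattering theorem of \cite{ILL} allows mass of zero
asymptotic velocity. For axisymmetric flows the radial spreading is
bounded in \cite{MM}, but we know of no corresponding estimate of the
rear.

We answer both questions by a single inequality, in which the only
trace of the initial vorticity besides $x_0$ is its impulse. After
setting up the formalism (section~2), we prove that the rear retreats
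by $O(t^{1/3})$ in the half-plane and by $O(t^{1/4})$ along an axis,
and that the circulation behind $x=o(\sqrt t)$ tends to zero
(section~3). The same argument removes the logarithm from the bound on
the height. We then show that in the half-plane the leading constant is
optimal, and that the exponent $\frac13$ is attained by a single
solution of finite impulse (section~4). That solution has unbounded
support. For compact supports we prove optimality only uniformly in the
data, and we do not decide whether one compactly supported solution can
retreat at this rate.

The method resembles an idea of Montaldi, Souli\`ere and Tokieda
\cite{MST}: divide the vortices into two groups, and use the centers of
vorticity of the groups as local first integrals. Their groups are
fixed once and for all. Ours are separated by a cut, which is chosen
afresh at each instant by a maximum principle. At such a cut the
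vorticity is necessarily sparse, so the two groups exchange little
momentum. The comparison with a barrier is borrowed from the theory of
viscosity solutions \cite{CIL}, and the barrier is the rarefaction wave
of the Burgers equation \cite{Lax}.

\section{Groups of vorticity and their momenta}

We write $z=x+iy$, $y>0$, and $dz=dx\,dy$, and we treat two cases
together. For $d=2$ the fluid fills the half-plane. For $d=3$ it is an
axisymmetric flow without swirl, $y$ being the distance to the axis. The
velocity $U=(u,v)$ decays at infinity and satisfies
$$
\partial_xv-\partial_yu=\omega,\qquad
\partial_xu+\partial_yv+(d-2)\frac vy=0,\qquad v|_{y=0}=0 .
$$
Call $\omega$ {\it admissible\/} if it is nonnegative, has bounded
support, and $\omega/y^{d-2}$ is bounded. An admissible
$\omega_0\neq0$ gives rise to a unique global solution $\omega(t)$ of
the Euler equation \cite{Yudovich}, \cite{UY}, \cite{Danchin}. It
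remains admissible, its velocity is continuous and bounded on bounded
time intervals, and its flow consists of homeomorphisms that carry the
measure $\omega_0\,dz$ to $\omega(t)\,dz$.

The velocity is $U(z)=\int K(z,z')\omega(z')\,dz'$, where
$K=(K_1,K_2)$ is the field of a unit vortex with its image, or of a
unit ring. For $d=2$,
\begin{equation}\label{kernel}
K_1-iK_2=\frac{y'}{\pi(z-z')(z-\overline{z'})},\qquad
|K|\leqslant\frac1\pi\min\Bigl\{\frac1{|z-z'|},\frac{y'}{|z-z'|^2}\Bigr\}.
\end{equation}
In both cases
\begin{equation}\label{bound}
|K(z,z')|\leqslant\min\Bigl\{\frac1{|x-x'|},\frac{y'^{\,d-1}}{|x-x'|^d}\Bigr\}.
\end{equation}
For $d=3$ the first bound follows from the Biot--Savart law, since the
ring is at distance at least $|x-x'|$ and has length at most $2\pi R$
in any ball of radius $R$. The second follows by writing the field as
that of a uniform dipole layer on the flat disk spanning the ring.

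On the boundary, $K_1(x,z')=\kappa_{y'}(x-x')$, where
$$
\kappa_y(a)=\frac{y}{\pi(a^2+y^2)}\quad(d=2),\qquad
\kappa_y(a)=\frac{y^2}{2(a^2+y^2)^{3/2}}\quad(d=3).
$$
These are even probability densities, and
\begin{equation}\label{tail}
\int_{|a|\geqslant\xi}\kappa_y(a)\,da\leqslant\min\{1,(y/\xi)^{d-1}\}
\qquad(\xi>0).
\end{equation}

A {\it group\/} at time $t$ is a function $\sigma$ with
$0\leqslant\sigma\leqslant\omega(t)$. Its {\it circulation\/} is
$s=\int\sigma\,dz$, and its {\it center\/} is
$\overline x=s^{-1}\int x\sigma\,dz$. The next lemma describes what a
group does to itself.

\begin{Lemma}\label{self}
Let $\sigma$ be admissible, let $(u,v)$ be the velocity induced by
$\sigma$ alone, and put $w(x)=u(x,0)$. Then
$$
\int y^{d-2}v\sigma\,dz=0,\qquad
\int u\sigma\,dz\geqslant\frac12\int w^2\,dx .
$$
If $d=2$ and $\chi\in C_c^\infty(\R)$, then
$\int\chi(x)u\sigma\,dz=\frac12\int\chi w^2\,dx-\int\chi'(x)uv\,dz$.
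\end{Lemma}

\begin{proof}
Integrate the identities
\begin{align*}
y^{d-2}v\sigma&=\tfrac12\partial_x\bigl(y^{d-2}(v^2-u^2)\bigr)
               -\partial_y(y^{d-2}uv),\\
u\sigma&=\partial_x(uv)+\tfrac12\partial_y(v^2-u^2)+(d-2)v^2/y ,
\end{align*}
the second one also after multiplication by $\chi$. This is legitimate
because $U$ is H\"older continuous up to $y=0$, has gradient locally in
every $L^p$ with $p<\infty$, and is $O(|z|^{-d})$ with gradient
$O(|z|^{-d-1})$ at infinity.
\end{proof}

The first identity shows that the {\it impulse\/}
$I=\int y^{d-1}\omega\,dz$ is conserved, and that the impulse of a
group is changed only by the rest of the vorticity. For $d=2$ this is
the continuous form of \cite[Theorem~1]{MST}: a group and its mirror
image have total vorticity zero, and the vector joining their centers
is a first integral of their own motion. The inequality says that a
group pushes its own center forward; relations of this kind are used in
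\cite{ISG}, \cite{CJ}. From the impulse and the time one can form just
one length,
$$
b=b(t)=(It)^{1/(d+1)} .
$$

\section{Confinement of the rear}

Apart from a lag of order $b$, no group can avoid moving forward.

\begin{Theorem}\label{main}
Let $\omega_0$ be admissible and supported in $x\geqslant x_0$. Then at
every time $t>0$, every group of circulation $s>0$ has its center at
\begin{equation}\label{center}
\overline x\geqslant x_0+\frac23\sqrt{2st}-100\,b .
\end{equation}
In particular $\omega(t)$ is supported in $x\geqslant x_0-100\,b$.
\end{Theorem}

The cuts we shall use are supplied by a lemma on measures on the line.

\begin{Lemma}\label{cut}
Let $t,b,\delta>0$ and $X\in\R$. Let $\mu$ be a finite positive measure
on $\R$ with bounded support and no atom at $X$, and put
$P(\xi)=\int(\xi-x)_+\,d\mu(x)$. Suppose that
$P(\xi)-(\xi-X+\delta)_+^3/6t$ attains its maximum over
$|\xi-X|\leqslant2b$ at $\xi=X$. Then $m=\mu\{x<X\}$ equals
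$\delta^2/2t$, and
\begin{gather}
\mu\{X-a<x<X\}\leqslant\frac{2\delta a}t\qquad(0<a\leqslant b),\label{sparse}\\
\iint_{x<X<x'<x+b}\frac{d\mu(x)\,d\mu(x')}{x'-x}\leqslant16\,\frac{mb}t .\label{near}
\end{gather}
\end{Lemma}

\begin{proof}
Since $P'(X)=m$, the value of $m$ is the first-order condition at the
maximum. For $0<a\leqslant b$, comparison of the values at $X\pm2a$ and
at $X$ gives
\begin{align*}
a\,\mu\{X-a<x<X\}&\leqslant P(X-2a)-P(X)+2am\leqslant 2\delta a^2/t,\\
a\,\mu\{X<x<X+a\}&\leqslant P(X+2a)-P(X)-2am\leqslant(2\delta a^2+2a^3)/t .
\end{align*}
The first line is (\ref{sparse}). Put $\xi=X-x$ and $\xi'=x'-X$. By the
layer-cake formula, the integral of a nonnegative decreasing function
of $\xi'\in(0,b)$ does not decrease when $d\mu(x')$ is replaced by
$(2\delta+4\xi')\,d\xi'/t$. The same holds for $\xi\in(0,b)$, with
$d\mu(x)$ replaced by $2\delta\,d\xi/t$. We make the first replacement
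in (\ref{near}). The term $4\xi'$ contributes at most $4mb/t$. After
the second replacement, the term $2\delta$ contributes at most
$$
\frac{4\delta^2}{t^2}\int_0^b\!\!\int_0^b\frac{d\xi\,d\xi'}{\xi+\xi'}
=16\log2\cdot\frac{mb}t\leqslant12\,\frac{mb}t .\qedhere
$$
\end{proof}

We now compare the moment of the vorticity behind a cut with a cubic
barrier. At a point of contact, Lemma~\ref{self} supplies the forward
drift and Lemma~\ref{cut} limits the interaction across the cut.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $x_0=0$. We shall prove that for all $X\in\R$ and $t>0$
\begin{equation}\label{barrier}
P(X,t):=\int(X-x)_+\,\omega(t)\,dz\ \leqslant\
\overline P(X,t):=\frac{(X+100b)_+^3}{6t}.
\end{equation}
This suffices: for any group $s(X-\overline x)\leqslant P(X,t)$, and
the choice $X=\sqrt{2st}-100b$ gives (\ref{center}). As
$\omega(t)\,dz$ is carried by the flow and does not charge lines, $P$
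is differentiable in each variable, with
$$
\partial_XP=\int_{x<X}\omega\,dz,\qquad
\partial_tP=-\int_{x<X}u\omega\,dz .
$$

Fix $T>0$. Let $V$ bound the speed on $[0,T]$ and let $M$ be the total
circulation, so that $P\leqslant M(X+Vt)_+$. Both $b/t$ and $b^2/t$
tend to infinity as $t\to0$. Hence for $t$ up to some $t_0\in(0,T)$ we
have $50b\geqslant Vt$ and
$$
\overline P\geqslant\frac{3(50b)^2}{6t}(X+Vt)_+\geqslant P .
$$
For $t\in[t_0,T]$ the inequality (\ref{barrier}) holds when $|X|$ is
large. If it fails somewhere in this time interval, then
$(P-\overline P)/t^2$ has a maximum $\epsilon>0$ on $\R\times[t_0,T]$,
at a point $(X,t)$ with $t>t_0$.

Put $\delta=X+100b$, and let $\sigma$ be the restriction of $\omega(t)$
to $x<X$. Its circulation is $m=\partial_X\overline P=\delta_+^2/2t$.
Since $P>0$ we have $m>0$, so $\delta>0$ and Lemma~\ref{cut} applies to
the distribution of $x$ under $\omega(t)\,dz$. Maximality in time gives
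\begin{equation}\label{lower}
\partial_tP\geqslant\partial_t\overline P+2\epsilon t
=-\frac{\delta^3}{6t^2}+\frac{100}{d+1}\,\frac{mb}t+2\epsilon t .
\end{equation}
On the other hand $\partial_tP=-D-R$, where
$$
D=\iint_{x,x'<X}K_1(z,z')\,\omega(z)\omega(z'),\qquad
R=\iint_{x<X<x'}K_1(z,z')\,\omega(z)\omega(z').
$$

In $R$ we use the first bound of (\ref{bound}), together with
(\ref{near}), for pairs with $x'-x<b$. For the other pairs we use the
second bound, and they contribute at most $mI/b^d=mb/t$. Thus
\begin{equation}\label{exchange}
|R|\leqslant17\,mb/t .
\end{equation}

To estimate $D$, put $\ell(x)=(x-X+\delta)/t$, and let $f$ equal
$\ell_+$ for $x<X$ and $0$ elsewhere. Let $w$ be the boundary velocity
of $\sigma$. By Lemma~\ref{self},
$$
D\geqslant\frac12\int w^2\geqslant\int wf-\frac12\int f^2
=\int(\kappa_y*f)(x)\,\sigma\,dz-\frac{\delta^3}{6t^2}.
$$
Since $P=\delta^3/6t+\epsilon t^2$, we have
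$\int\ell\sigma\,dz=(\delta m-P)/t=\delta^3/3t^2-\epsilon t$. Therefore
$$
D\geqslant\frac{\delta^3}{6t^2}-\epsilon t-E,\qquad
E=\int(\ell-\kappa_y*f)\,\sigma\,dz .
$$
Let $\xi=X-x>0$. Then $f(x+a)+f(x-a)\geqslant2\ell(x)$ for $|a|<\xi$.
As $\kappa_y$ is even and $f\geqslant0$, (\ref{tail}) yields
$$
\ell(x)-(\kappa_y*f)(x)\leqslant\ell(x)_+\int_{|a|\geqslant\xi}\kappa_y
\leqslant\frac\delta t\min\{1,(y/\xi)^{d-1}\}.
$$
If $\delta<b$ this gives $E\leqslant mb/t$. If $\delta\geqslant b$, we
separate $\xi<b$ from $\xi\geqslant b$ and use (\ref{sparse}):
$$
E\leqslant\frac\delta t\Bigl(\frac{2\delta b}t+\frac I{b^{d-1}}\Bigr)
=\frac\delta t\cdot\frac{2\delta b+b^2}t\leqslant6\,\frac{mb}t .
$$
Together with (\ref{exchange}), these estimates give
$$
\partial_tP\leqslant-\frac{\delta^3}{6t^2}+23\,\frac{mb}t+\epsilon t .
$$
This contradicts (\ref{lower}), because $100/(d+1)\geqslant25$.
\end{proof}

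\begin{Corollary}
Let $X\geqslant x_0$ and $\delta=X-x_0+100b$. The circulation in $x<X$
at time $t$ is at most $9\delta^2/8t$. If $d=2$, then throughout
$x\leqslant X$
$$
|U|\leqslant3\delta\,\bigl(\|\omega_0\|_\infty/t\bigr)^{1/2}+I/\delta^2 .
$$
\end{Corollary}

\begin{proof}
For the first claim apply (\ref{center}) to the group in $x<X$. It
follows that the circulation $s$ in $x<X+\delta$ is at most
$9\delta^2/2t$. By (\ref{kernel}) and rearrangement, this part induces
a speed at most $2(s\|\omega_0\|_\infty/\pi)^{1/2}$. The remainder
induces a speed at most $I/\delta^2$ in $x\leqslant X$.
\end{proof}

Thus the circulation behind a fixed station decays like
$O(t^{-1/3})$ for $d=2$ and like $O(t^{-1/2})$ for $d=3$. In the
half-plane the fluid comes to rest, uniformly, in any region
$x\leqslant o(\sqrt t)$.

Horizontal cuts give a bound on the height. Its second assertion will
be needed in section~4.

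\begin{Theorem}\label{height}
Let $d=2$. If $\omega_0$ is admissible and supported in
$y\leqslant y_0$, then $\omega(t)$ is supported in
$y\leqslant y_0+100b$. The same holds on $[0,T]$ for any part of the
vorticity that starts in $y\leqslant y_0$, is carried by the flow, and
stays during this time at distance at least $b(T)$ from the rest.
\end{Theorem}

\begin{proof}
Let $\sigma(t)$ be the part in question. For $Y\geqslant0$ put
$$
Q=\int(y-Y)_+\,\sigma(t)\,dz,\qquad
\overline Q=\frac{(y_0+100b-Y)_+^3}{6t}.
$$
It suffices to prove $Q\leqslant\overline Q$. As before this holds for
small $t$. If it fails later, then $(Q-\overline Q)/t^2$ has a positive
maximum at some $(Y,t)$, where
$\partial_tQ>\partial_t\overline Q$. Put $\delta=y_0+100b-Y$. From
$\overline Q<Q\leqslant I=b^3/t$ we get $\delta<2b$, hence $Y>98b$. The
circulation of $\sigma$ above $Y$ is therefore $m=\delta_+^2/2t$. It is
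positive, and Lemma~\ref{cut} applies to the distribution of $-y$.

Now $\partial_tQ=\int_{y>Y}v\sigma\,dz$. By Lemma~\ref{self}, the field
of the group above $Y$ contributes nothing. The part of $\sigma$ below
$Y$ contributes at most $17mb/t$, by (\ref{kernel}) and the argument
for (\ref{exchange}). The rest of the vorticity contributes at most
$mI/b(T)^2\leqslant mb/t$. So $\partial_tQ\leqslant18mb/t$, whereas
$\partial_t\overline Q=m(100b-\delta)/3t>32mb/t$.
\end{proof}

\begin{Remark}
For $d=2$ both proofs apply to any number of positive point vortices,
that is, to leapfrogging pairs, for as long as their motion is defined.
A maximum cannot occur at the coordinate of a vortex, since $P$ or $Q$
has a convex corner there. The identity $D=\frac12\int w^2$ holds with
the velocity induced by each vortex's own image included. The bounds do
not depend on the number of vortices.
\end{Remark}

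\section{Optimality}

We examine the two terms of (\ref{center}) in turn. In the statements
of this section $d=2$.

\begin{Theorem}\label{constant}
If $c>\frac23\sqrt2$, there is no constant $C$ such that
$\overline x\geqslant x_0+c\sqrt{st}-Cb$ for all admissible solutions,
all times and all groups.
\end{Theorem}

The extremal flows are thin layers of uniform vorticity on the wall.
Such layers are known to obey the Burgers equation in the long-wave
approximation \cite{SP}. We justify this by the relative entropy method
\cite{Dafermos}, used for a related limit in \cite{Brenier}.

\begin{Lemma}\label{layer}
Let $\phi\geqslant0$ be a smooth compactly supported solution of
$\phi_t+\phi\phi_x=0$ on $\R\times[0,1]$, and let $\phi_0=\phi(\cdot,0)$.
Let $\omega_0$ equal $1/\epsilon$ on $0<y<\epsilon\phi_0(x)$ and $0$
elsewhere. Then for every $\chi\in C_c^\infty(\R)$ and $t\in[0,1]$,
$$
\int\chi(x)\,\omega(t)\,dz\longrightarrow\int\chi(x)\phi(x,t)\,dx
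\qquad(\epsilon\to0).
$$
\end{Lemma}

\begin{proof}
The quantity $q=\int\phi^2dx$ is constant, and $I=\epsilon q/2$. Let
$w$ be the wall velocity of $\omega(t)$. We need three estimates.

First, $|\kappa_y*\chi-\chi|\leqslant C_\chi y$, where $C_\chi$ is
controlled by the $C^2$ norm of $\chi$. Hence
\begin{equation}\label{trace}
\int\chi\omega\,dz=\int\chi w\,dx+O(\epsilon).
\end{equation}
Second, $\kappa_y*\kappa_{y'}=\kappa_{y+y'}$, so
$$
\frac12\int w^2
=\iint_{y'<y}\kappa_{y+y'}(x-x')\,\omega(z')\omega(z)
\leqslant\|\omega\|_\infty\,I=\frac q2 .
$$
Third, $\omega_0=-\partial_y\gamma$ with
$\gamma=(\phi_0-y/\epsilon)_+$. Integration by parts against the stream
function gives $\int|U|^2=\int u\gamma$ at $t=0$. Thus
$\int|U|^2\leqslant\int\gamma^2=O(\epsilon)$, and this persists by
conservation of energy.

Put $Z(t)=q-\int\phi\,\omega\,dz$, so that $Z(0)=0$. The first two
estimates give
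$$
\frac12\int(w-\phi)^2\,dx\leqslant Z+O(\epsilon).
$$
By Lemma~\ref{self} with $\chi=\phi_x$, the first and third estimates,
and $\int\phi^2\phi_x=0$,
$$
-\frac{dZ}{dt}=\int\Bigl(\phi_tw+\frac12\phi_xw^2\Bigr)dx+O(\epsilon)
=\frac12\int\phi_x(w-\phi)^2\,dx+O(\epsilon).
$$
Gronwall's inequality yields $Z\leqslant O(\epsilon)$. So $w\to\phi$ in
$L^2$, and (\ref{trace}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{constant}]
Given $\eta\in(0,1)$, choose $\phi_0\geqslant0$ smooth and compactly
supported in $[0,\infty)$, with $\phi_0(\eta)=1$ and
$\phi_0'\geqslant-\frac12$. The Burgers solution is smooth up to $t=1$.
The characteristics issuing from $[0,\eta]$ show that
$\phi(x,1)\geqslant x-\eta$ on $[0,1]$. For the layers of
Lemma~\ref{layer} we therefore have $b(1)\to0$ and
$$
\liminf_{\epsilon\to0}P(1,1)\geqslant\int_\eta^1(1-x)(x-\eta)\,dx
=\frac{(1-\eta)^3}6 .
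$$
Suppose the inequality holds with constants $c$ and $C$. Applied at
$t=1$ to the group in $x<1$, of circulation $m$, it gives
$$
P(1,1)\leqslant m(1+Cb-c\sqrt m)\leqslant\frac{4(1+Cb)^3}{27c^2}.
$$
Letting $\epsilon\to0$ and then $\eta\to0$, we obtain
$c^2\leqslant\frac89$.
\end{proof}

We turn to the lag. Yudovich's theory covers all data in
$L^1\cap L^\infty$. The log-Lipschitz estimate on which it rests
\cite[chap.~2]{MP} also gives continuous dependence: if uniformly
bounded data converge in $L^1$, the particle trajectories converge
uniformly on bounded time intervals. By truncation and Fatou's lemma,
(\ref{barrier}) and Theorem~\ref{main} therefore hold for every
nonnegative $\omega_0\in L^1\cap L^\infty$ of finite impulse supported
in $x\geqslant x_0$. In this class the exponent is exact.

\begin{Theorem}\label{exponent}
Let $g(t)>0$ tend to infinity, however slowly. There exist a
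nonnegative $\omega_0\in L^1\cap L^\infty$ of finite impulse, supported
in $x\geqslant0$, and times $T_n\to\infty$, such that the support of
$\omega(T_n)$ contains a point with $x\leqslant-T_n^{1/3}/g(T_n)$.
\end{Theorem}

\begin{proof}
We begin with a model on the whole plane. Let $B$ and $B'$ be the
closed unit disks centered at $1$ and $1+4i$, and let
$\omega_*=\mathbf 1_B+\frac1{200}\mathbf 1_{B'}$. Suppose $\omega_*$ is
carried by an area-preserving flow whose velocity differs from its own
planar field by at most $\frac1{200}$ on its support. The two disks
induce speeds at most $1$ and $\frac1{200}$, so up to time $\frac14$ no
particle of the support moves by more than $\frac12$. Mark the particle
starting at $4i\in B'$. It remains at least $2$ higher than every
particle of $B$, and within distance $7$ of it. Its horizontal velocity
is thus at most $-\frac1{49}+\frac2{200}<-\frac1{100}$, and at time
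$\frac14$ it has $x\leqslant-\frac1{400}$.

Next, suppose given an `old' admissible datum of impulse at most $1$,
supported in $x\geqslant0$, $y\leqslant y_0$. Let
$N\geqslant2\cdot10^4$ and $T\geqslant\max\{1,y_0^3\}$. We add to it
the `new' vorticity
$$
\frac1{4T}\,\omega_*\Bigl(\frac{z-iH}\lambda\Bigr),\qquad
H=NT^{1/3},\quad\lambda=T^{1/3}/N .
$$
This has circulation at most $T^{-1/3}N^{-2}$ and impulse at most
$2/N$. Hence $I\leqslant2$ and $b(T)\leqslant2T^{1/3}$. The time
$\frac14$ of the model corresponds to $T$, and its unit of velocity to
$T^{-2/3}/4N$.

Consider an initial subinterval of $[0,T]$ on which the old vorticity
lies in $y\leqslant H/3$ and the new in $y\geqslant2H/3$. By
Theorem~\ref{height} the old in fact lies in
$y\leqslant201T^{1/3}<H/3$. The field exerted on the new vorticity by
the old, and by its own image, is at most
$$
18H^{-2}+T^{-1/3}N^{-2}H^{-1}\leqslant19\,T^{-2/3}N^{-2}.
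$$
In the units of the model this is $76/N\leqslant\frac1{200}$. So the
new vorticity lies in $y\geqslant H-\frac32\lambda>2H/3$. By continuity
these bounds hold on all of $[0,T]$, and at time $T$ the marked
particle has $x\leqslant-\lambda/400$.

Starting from zero, we repeat this step with $N_n=2^n10^4$ for
$n\geqslant1$. The impulses add up to less than $1$. As $T\to\infty$
the new vorticity tends to zero in $L^1$ and $L^\infty$. We may thus
choose $T_n\geqslant n$ so large that $g(T_n)\geqslant800N_n$ and that,
for each $j<n$, the $n$th addition displaces the $j$th marked particle
at time $T_j$ by less than $2^{-n}\lambda_j/800$. The pieces have
disjoint supports, and their sum $\omega_0$ is bounded and integrable.
By continuous dependence, under the flow of $\omega_0$ the $n$th marked
particle has $x\leqslant-\lambda_n/800\leqslant-T_n^{1/3}/g(T_n)$ at
time $T_n$. It belongs to the support of $\omega(T_n)$.
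\end{proof}

\begin{Remark}
For compactly supported data, and for $d=3$ as well as $d=2$, the lag
is optimal in a uniform sense. We have $K_1(z,z')<0$ when $x=x'$ and
$y>y'$. So if a sufficiently weak blob is placed above and slightly
behind a small strong one, the rear of the support starts by moving
backward. The rescalings
$\omega(z,t)\mapsto\alpha\,\omega(z/\lambda,\alpha t)$ preserve the
ratio of this displacement to $b$, and produce any prescribed values of
$I$ and $t$. Hence the best bound on the retreat in terms of $I$ and
$t$ is exactly $C_d(It)^{1/(d+1)}$, with $0<C_d\leqslant100$.
\end{Remark}

\end{document}
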